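\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The Manickam-Mikl\'os-Singhi bound under a minimum codegree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if every $k-1$ vertices of a $k$-uniform hypergraph on $n$ vertices lie in at least $n/k+40(k-1)$ edges, then for every weighting of the vertices with non-negative sum the number of non-negative edges is at least the minimum degree. The condition is best possible apart from the constant $40$, and we find the exact threshold for fixed $k\ge3$ and large $n$. This extends the theorems of Tyomkyn~\cite{Ty} and Pokrovskiy~\cite{Po} from the complete hypergraph to hypergraphs with no symmetry, whose density can be as small as $O(1/k+k/n)$.
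\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $U^{(r)}$ for the family of $r$-element subsets of $U$. Throughout, $k\ge2$ and the vertices of $[n]$ carry real weights $x_1\ge\dots\ge x_n$. Ties are broken by index, so $1$ is the heaviest vertex. We put $x(S)=\sum_{i\in S}x_i$, and call $S$ negative or non-negative according to the sign of $x(S)$.

If $x([n])\ge0$, how many $k$-sets have to be non-negative? For the weights $n-1,-1,\dots,-1$ they are the $\binom{n-1}{k-1}$ sets through the vertex $1$. For small $n$ there can be fewer: seven weights $3$ and three weights $-7$ give $35<\binom92$ non-negative triples. Manickam and Mikl\'os~\cite{MM} and Manickam and Singhi~\cite{MS} proposed the following.

\begin{conjecture}\label{conj}
If $n\ge4k$ and $x([n])\ge0$, then at least $\binom{n-1}{k-1}$ members of $[n]^{(k)}$ are non-negative.
\end{conjecture}

This is now a theorem. Its conclusion has been established in the following ranges, among others.
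\begin{itemize}
\item For $n>k(4e\log k)^k$, by Tyomkyn~\cite{Ty}.
\item For $n\ge33k^2$, by Alon, Huang and Sudakov~\cite{AHS}, and for $n\ge10^{46}k$, by Pokrovskiy~\cite{Po}.
\item For $n\ge4k$, by Fan and Chen~\cite{FC}, by Iarovikova, Kupavskii and Tian~\cite{IKT}, and by Wen and Lv~\cite{WL}.
\item For $n>10k/3$, in~\cite{Sharp}.
\end{itemize}

By the example with ten weights, $10/3$ is the best constant valid for all $k$. All these results, however, count among \emph{all} the $k$-sets. What if only the edges of a given hypergraph $H\subset[n]^{(k)}$ may be used? Let $\deg(i)$ be the number of edges through $i$, and let $\delta(H)$ be the minimum degree. Making one vertex very heavy shows that we cannot expect more than $\delta(H)$ non-negative edges. Following~\cite{Po,HS}, we say that $H$ has the \emph{MMS property} if every weighting of its vertices with non-negative sum has at least $\delta(H)$ non-negative edges. Huang and Sudakov~\cite{HS} proved this property when $n>10k^3$ and all pairs of vertices lie in exactly the same number of edges.

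There is a useful dual description. A hypergraph has a perfect fractional matching if $(k/n,\dots,k/n)$ is in the convex hull of the indicator vectors of its edges. By the separation theorem, $H$ has the MMS property if and only if it still has such a matching after the deletion of any set of fewer than $\delta(H)$ edges. Let the \emph{minimum codegree} $\delta_{k-1}(H)$ be the least number of edges containing a $(k-1)$-set. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that the minimum codegree needed to force one perfect fractional matching is about $n/k$.

Let $D(n,k)$ be the least integer $D$ such that every $H\subset[n]^{(k)}$ with $\delta_{k-1}(H)\ge D$ has the MMS property. The listed results say precisely that $D(n,k)\le n-k+1$ in their ranges. We know of no better earlier bound for $k\ge3$. In the other direction,
\begin{equation}\label{lower}
D(n,k)\ge\lceil n/k\rceil+k-2\qquad\text{for all }n\ge3k.
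\end{equation}
To see this, take a set $L\not\ni1$ of $s=\lceil n/k\rceil+k-3$ vertices, and let $H$ consist of all $k$-sets meeting $L$. Then $\delta_{k-1}(H)=s$ and $\delta(H)=\deg(1)$. For $0<\varepsilon<1/s$ give weight $-(k-1)-\varepsilon$ to the vertices of $L$, weight $ks-n+1+s\varepsilon$ to the vertex $1$, and weight $1$ to the others (the order of the weights is irrelevant here). The total is zero, and every edge avoiding $1$ is negative. The vertex $1$ weighs less than $(k-1)^2$, so some edge through it is negative too.

\section{Main result}

We shall prove that $D(n,k)\le\lceil n/k\rceil+40(k-1)$ for all $n$ and $k$. Together with \eqref{lower}, this gives $D(n,k)=n/k+\Theta(k)$ uniformly for $k\ge3$ and $n\ge3k$. Hypergraphs of such codegree can be sparse: the $k$-sets whose elements add up to one of $D+k-1$ given residues modulo $n$ have all codegrees between $D$ and $D+k-1$. We first establish an inequality for random sums and use it to find $D(n,k)$ exactly for large $n$. The main theorem then follows from a quantitative use of the same inequality.

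Put $r=k-1$, and let $|U|=N\ge2r$. We recall some standard facts from~\cite{De}. The real functions on $U^{(r)}$ split orthogonally as $V_0\oplus\dots\oplus V_r$, where $V_0$ consists of the constants and $V_1$ of the mean-zero functions $c(T)=\sum_{i\in T}c_i$. Let $J$ average a function over the sets obtained from $T$ by exchanging one element, and let $K$ average it over the sets disjoint from $T$. On $V_j$ the operators $I-J$ and $K$ act as multiplication by
\[
\frac{j(N-j+1)}{r(N-r)}\qquad\text{and}\qquad(-1)^j\binom rj\Big/\binom{N-r}j
\]
respectively. In particular,
\begin{equation}\label{mix}
\E(f\cdot Kg)\le\E f\,\E g+\frac r{N-r}\sqrt{\E f^2\,\E g^2}.
\end{equation}
Also, a uniformly random $T\in U^{(r)}$ avoids $s\le N-r$ given vertices with probability
\begin{equation}\label{avoid}
\prod_{i=0}^{r-1}\Bigl(1+\frac s{N-s-i}\Bigr)^{-1}\ge\exp\Bigl(-\frac{rs}{N-s-r+1}\Bigr).
\end{equation}

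Write $Z_\pm=\max\{\pm Z,0\}$. The idea of applying the Johnson Laplacian to $Z_+$ and finishing with Cauchy-Schwarz comes from \cite[Corollary~8]{IKT}. We combine it with a bound on the linear part of $Z_+$.

\begin{lemma}\label{key}
Let $U,L\subset[n]$ be non-empty sets, not necessarily disjoint, with $N=|U|\ge\max\{3,2r\}$. Choose $T\in U^{(r)}$ and $v\in L$ uniformly and independently, and put $Z=x(T)+x_v$. Let $\theta$ be the larger of
\[
\theta_1=\PP(Z\ge0\mid\min U\in T,\ \max U\notin T),\qquad
\theta_2=\PP(Z\ge0\mid v=\min L).
\]
Then
\[
\PP(Z\ge0)\ge\frac{N-2}{2(N-1)}\,(1-\theta)\cdot
\begin{cases}1&\text{if }\E Z\ge0,\\ \E Z_+/\E Z_-&\text{if }\E Z<0.\end{cases}
\]
\end{lemma}

\begin{proof}
The case of constant $Z$ is trivial. We shall allow an additive constant in $Z$. Subtracting a positive constant increases neither $\PP(Z\ge0)$ nor $\theta$, so we may assume that $\E Z\le0$. Put $f=Z_+$, $\mu_\pm=\E Z_\pm$ and
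\[
C=\Cov(f,Z)=\Var f+\mu_+\mu_-.
\]
Let $\E_v$ denote averaging over $v$, and consider the self-adjoint operator
\[
\Delta=\frac{r(N-r)}N(I-J)+(I-\E_v).
\]
It has eigenvalue $0$ on the constants and $1$ on the mean-zero functions of the form $c(T)+h(v)$. On the orthogonal complement of these functions its eigenvalues are at least $\sigma=2-2/N$. Since $f\ge Z$, with equality where $f>0$, we have $f\Delta f\le f\Delta Z=f(Z-\E Z)$ pointwise. Hence, if $f_1=c(T)+h(v)$ is the projection of $f$ to the eigenspace of $1$, then
\begin{equation}\label{energy}
C\ge\E(f\Delta f)\ge\sigma\Var f-(\sigma-1)\Var f_1.
\end{equation}

We claim that $\Var f_1\le\theta C$. Let $i<j$ be in $U$. Taking inner products with $\mathbf 1_{i\in T}-\mathbf 1_{j\in T}$ gives
\[
c_i-c_j=\E(f\mid i\in T,\,j\notin T)-\E(f\mid j\in T,\,i\notin T).
\]
Replacing $i$ by $j$ lowers $f$ by at most $x_i-x_j$, and leaves it unchanged if $Z<0$. Therefore
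\[
0\le c_i-c_j\le(x_i-x_j)\,\PP(Z\ge0\mid i\in T,\,j\notin T)\le\theta(x_i-x_j).
\]
The last step holds because, on this event, transposing $i$ with $\min U$ and then $j$ with $\max U$ does not decrease $x(T)$. Similarly, $h(v)$ differs from $\E(f\mid v)$ by a constant, so $0\le h(i)-h(j)\le\theta(x_i-x_j)$ for $i<j$ in $L$. For any coefficients $c$ and $c'$, the covariance of $c(T)$ and $c'(T)$ is a fixed positive multiple of $\sum_{i<j}(c_i-c_j)(c'_i-c'_j)$, and the analogous formula holds for functions of $v$. Thus $\Var f_1\le\theta\Cov(f_1,Z)=\theta C$, as claimed.

Now \eqref{energy} gives $(\sigma-1)(1-\theta)C\le\sigma\mu_+\mu_-$. As $\mu_-\ge\mu_+$, we have $C\ge\E f^2$, so $\mu_+^2\le C\,\PP(Z\ge0)$ by Cauchy-Schwarz. The lemma follows, since $(\sigma-1)/\sigma=(N-2)/(2N-2)$.
\end{proof}

One choice of $U$ and $L$ will occur in both proofs. Given $W\subset[n]$, let $L_W$ consist of its $\lceil|W|/k\rceil$ lightest vertices, put $U_W=W\setminus L_W$, and let $Z_W$ be the corresponding random sum. Both $\E Z_W/k$ and $x(W)/|W|$ are convex combinations of the average weights of $L_W$ and $U_W$. The smaller average has coefficient $1/k$ in the first and at least $1/k$ in the second. Hence
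\begin{equation}\label{split}
x(W)\ge0\quad\Longrightarrow\quad\E Z_W\ge0.
\end{equation}

In the next proof we remove heavy vertices together with negative sets containing them, as Tyomkyn does in~\cite{Ty}.

\begin{theorem}\label{exact}
For every $k\ge3$ and all sufficiently large $n$,
\[
D(n,k)=\Bigl\lceil\frac nk\Bigr\rceil+\Bigl\lfloor\frac{k^k}{(k-1)^{k-1}}\Bigr\rfloor-k.
\]
\end{theorem}

\begin{proof}
Asymptotic notation refers to $n\to\infty$ with $k$ fixed. Put $q=(1-1/k)^{k-1}$ and $h=\lfloor k/q\rfloor-k$. Since $k/q$ is not an integer and $q<1/2$, we have
\begin{equation}\label{hq}
\frac{hq}k<1-q<\frac{(h+1)q}k\qquad\text{and}\qquad h\ge k.
\end{equation}

For the lower bound, partition $[n]$ into $L$ and $U$ with $|L|=\lceil n/k\rceil-1$. Identify $U$ with the residues modulo $|U|$, and take its $k$-subsets whose elements add up to one of $1,\dots,h$. Every member of $U^{(r)}$ is in at most $h$ of these sets, and all but $O(n^{r-1})$ are in exactly $h$. Adding $O(n^{r-1})$ further sets, we obtain $F\subset U^{(k)}$ with minimum codegree at least $h$ on $U$ and $|F|=(hq/k+o(1))\binom nr$. Let $H$ consist of $F$ and all $k$-sets meeting $L$. Then $\delta_{k-1}(H)\ge\lceil n/k\rceil+h-1$ and $\delta(H)\ge(1-q-o(1))\binom nr>|F|$. With weights $-|U|$ on $L$ and $|L|$ on $U$, the total is zero and only the edges of $F$ are non-negative.

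For the upper bound, put $D=\lceil n/k\rceil+h$. Suppose that for infinitely many $n$ there are $H$ and $x$ such that $\delta_{k-1}(H)\ge D$, $x([n])\ge0$, and the family $H^+$ of non-negative edges satisfies $|H^+|<\delta(H)$. Let $L$ be the set of the $D$ lightest vertices and $U=[n]\setminus L$. Call a $k$-set \emph{basic} if it has exactly one vertex in $L$. Every vertex lies in $(q+o(1))\binom nr$ basic sets.

For $T\in U^{(r)}$ let $g(T)$ be the number of non-negative basic sets containing $T$. At least $D$ vertices extend $T$ to an edge, and the $i$th lightest of them weighs at least as much as the $i$th lightest vertex of $L$. So $T$ lies in at least $g(T)$ members of $H^+$. In particular, there are at most $k|H^+|=O(n^r)$ non-negative basic sets.

Call a vertex \emph{rich} if it lies in at most $n^{r-1/2}$ negative basic sets. There are $O(1)$ rich vertices, so along a subsequence we may assume that there are exactly $a$ in $U$ and $c$ in $L$. Within each of $U$ and $L$, a vertex heavier than a rich one is rich.

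\medskip\noindent\textbf{Claim.} \emph{Suppose that $|W|=n-O(1)$ and $x(W)\ge0$. Then either the heaviest vertex of $W$ is rich, or $c\ge|W\cap L|-\lceil|W|/k\rceil+1$.}
\medskip

We may assume that $L_W\subset L$, since otherwise the second alternative is trivial. The sets $U_W$ and $L_W$ differ from $U$ and $L$ in $O(1)$ vertices, so $\PP(Z_W\ge0)=O(1/n)$. By \eqref{split} and Lemma~\ref{key} we get $1-\theta=O(1/n)$. Hence the heaviest vertex of $U_W$ or of $L_W$ lies in only $O(n^{r-1})$ negative basic sets, and is rich. In the second case all heavier vertices of $W\cap L$ are rich too, which proves the claim.

Suppose first that $a=0$. The claim with $W=[n]$ gives $c\ge h+1$, whence
\[
|H^+|\ge\bigl((h+1)q/k-o(1)\bigr)\tbinom nr.
\]
As $L$ has a rich vertex, only $o(n^k)$ members of $U^{(k)}$ are negative. So $H$ has $o(n^k)$ edges inside $U$, and some vertex of $U$ has degree at most $(1-q+o(1))\binom nr$. By \eqref{hq} this contradicts $|H^+|<\delta(H)$.

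Now suppose that $a\ge1$, so the vertex $1$ is rich. Let $\mathcal A$ be the family of all negative $k$-sets through $1$. Since $|H^+|<\deg(1)$, fewer than $|\mathcal A|$ members of $H^+$ avoid $1$. Consequently
\begin{equation}\label{count}
|\mathcal A|>\frac1k\sum_{T\in(U\setminus\{1\})^{(r)}}(g(T)-1)_+
\ge\bigl(a-1+(c-1)_+-o(1)\bigr)\frac qk\binom nr.
\end{equation}
Here the term $a-1$ comes from the $O(n^{r-1})$ sets $T$ containing a rich vertex, and almost all other $T$ have $g(T)\ge c$. In particular $\mathcal A\ne\emptyset$. The claim, applied to the complement of a member of $\mathcal A$, gives $a\ge2$ or $c\ge h-k+3\ge3$. So $|\mathcal A|=\Omega(n^r)$ by \eqref{count}.

Let $\mathcal A_i$ consist of the members of $\mathcal A$ with exactly $i$ vertices in $L$. As $1$ is rich, $|\mathcal A_1|=o(n^r)$. Exchanging a vertex other than $1$ for a vertex of $L$ shows that $D|\mathcal A_0|\le n|\mathcal A_1|$, so $|\mathcal A_0|=o(n^r)$ as well. Along a further subsequence there is therefore a $t$, with $1\le t\le k-2$, such that $|\mathcal A_{t+1}|=\Omega(n^r)$ and $|\mathcal A_i|=o(n^r)$ for all $i\le t$. The union bound gives
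\begin{equation}\label{union}
\frac{|\mathcal A|}{\binom nr}\le\binom{k-1}{t+1}k^{-t-1}+o(1)\le\frac{k-t-1}{k\,(t+1)!}+o(1).
\end{equation}

Greedily choose $a$ members of $\mathcal A_{t+1}$ that pairwise meet only in $1$ and contain no other rich vertex. Replace $1$ in them by the $a$ rich vertices of $U$, one in each. The resulting sets are disjoint and negative. The claim, applied to the complement of their union, gives $c\ge h+1-at$. It follows that $a-1+(c-1)_+\ge(h-t)/t$. However, \eqref{hq} gives $q/k>1/(2h+2)$, so
\[
\frac{h-t}t\cdot\frac qk>\frac{h-t}{2t(h+1)}\ge\frac{k-t}{2t(k+1)}>\frac{k-t-1}{k\,(t+1)!}.
\]
Thus \eqref{count} contradicts \eqref{union}.
\end{proof}

For large $k$ the threshold in Theorem~\ref{exact} exceeds $n/k$ by about $(e-1)k$. Our main result says that a larger multiple of $k$ suffices with no assumption on $n$. In the first step of its proof we pass to the complements of negative sets and then use \eqref{mix}, as is done for the complete hypergraph in \cite[Lemma~16]{IKT}.

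\begin{theorem}\label{main}
Let $n\ge k\ge2$, and let $H\subset[n]^{(k)}$ satisfy
\[
\delta_{k-1}(H)\ge\frac nk+40(k-1).
\]
If $x_1\ge\dots\ge x_n$ have non-negative sum, then $H$ has at least $\deg(1)$ non-negative edges. Equality holds only if these are exactly the edges through $1$. In particular, $H$ has the MMS property.
\end{theorem}

\begin{proof}
Subtracting the average weight creates no new non-negative edges, so it is enough to treat $x([n])=0$. Put
\[
m=n/k,\qquad N=n-1,\qquad U=[n]\setminus\{1\},\qquad d=\lceil m\rceil+40r-1.
\]
Since $\delta_{k-1}(H)\le n-r$, the hypothesis forces $m\ge41$. Hence $d\ge40k$ and $N\ge81$.

For $T\in U^{(r)}$ let $\phi(T)$ be the proportion of the $d$ lightest vertices $v$ that satisfy $x(T)+x_v\ge0$; here $v$ may belong to $T$. For uniformly random $T$ put
\[
\alpha=\PP(x(T)<-x_1),\qquad\beta=\E\phi(T).
\]
At least $d$ vertices other than $1$ extend $T$ to an edge. Comparing them in order with the $d$ lightest vertices, we see that at least $d\phi(T)$ of these edges are non-negative. So at least $\frac dk\beta\binom Nr$ non-negative edges avoid $1$, while at most $\alpha\binom Nr$ edges through $1$ are negative. Both assertions therefore hold if $\alpha=0$ or $d\beta>k\alpha$. Assume for a contradiction that
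\begin{equation}\label{assume}
\alpha>0\qquad\text{and}\qquad\beta\le k\alpha/d\le\alpha/40.
\end{equation}

We first show that
\begin{equation}\label{notsmall}
m\beta>0.15,\qquad\text{and hence}\qquad m\alpha>6.
\end{equation}
Fix $A\in U^{(r)}$ with $x(A)<-x_1$, and let $W=U\setminus A$. Then $|W|=n-k$ and $x(W)>0$. We have $m-1\le|L_W|<m$, so $N'=|U_W|$ satisfies
\[
39r\le r(m-1)-1<N'\le r(m-1).
\]
Apply Lemma~\ref{key} to $Z_W$, and write $P=\PP(Z_W\ge0)$. The reciprocals of the probabilities of the two conditioning events are $|L_W|<m$ and
\[
\frac{N'(N'-1)}{r(N'-r)}\le\frac{N'}r+1+\frac r{N'-r}<m+\frac12.
\]
Thus $\theta\le(m+\frac12)P$. By \eqref{split} the lemma gives $P\ge\frac25(1-\theta)$, and so $P\ge1/(m+3)$.

By \eqref{avoid}, a random member of $W^{(r)}$ lies in $U_W$ with probability at least $e^{-m/(m-2)}\ge e^{-41/39}>0.349$. The $d$ lightest vertices include the $d-r$ lightest vertices of $W$, and $d-r\ge|L_W|$. So $\phi(T)$ is at least $(d-r)/d\ge39/40$ times the proportion of $v\in L_W$ with $x(T)+x_v\ge0$. Altogether,
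\[
m\,(K\phi)(A)\ge\frac{39}{40}\cdot0.349\cdot\frac{41}{44}>0.317.
\]
Now use \eqref{mix} with $f$ the indicator of $x(T)<-x_1$ and $g=\phi$. As $\E\phi^2\le\beta$ and $r/(N-r)<1/(m-1)$, we obtain
\[
0.317\le m\beta+\frac m{m-1}\sqrt{\beta/\alpha}\le m\beta+\frac{41}{40\sqrt{40}}<m\beta+0.163.
\]
This proves \eqref{notsmall}.

Next we apply Lemma~\ref{key} to the whole of $U$. Let $L$ consist of the
\[
s=\min\bigl\{d,\ \lfloor2N/(k+1)\rfloor\bigr\}
\]
lightest vertices, and let $Z=x(T)+x_v$ be the corresponding random sum. Since $s\le d$, we have $\beta\ge\PP(Z\ge0)$. We need estimates for $\theta$ and for the ratio $\mu_+/\mu_-$, where $\mu_\pm=\E Z_\pm$.

No weight exceeds $x_1$, so $1-\theta_2\ge\alpha$. For the same reason $1-\theta_1\ge\PP(x(T')+x_v<-x_1)$, where $T'$ is a random $(r-1)$-subset of $U\setminus\{2,n\}$. There are $n-k-1\ge s$ vertices in $U\setminus(T'\cup\{2,n\})$, so the weight of a random one stochastically dominates $x_v$. Also, excluding the heaviest vertex $2$ of $U$ makes $x(T)$ stochastically smaller. Therefore
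\[
1-\theta_1\ge\PP(x(T)<-x_1\mid2,n\notin T)\ge\PP(x(T)<-x_1\mid n\notin T)\ge\alpha-\frac rN.
\]
As $r/N\le1/m$, it follows from \eqref{notsmall} that
\begin{equation}\label{theta}
1-\theta\ge\tfrac56\alpha.
\end{equation}

Put $\ell=-\E x_v$, which is non-negative since $x(U)=-x_1$. Note that $x_1>0$, because $\alpha>0$. Computing $\E Z$, and using Jensen's inequality, we get
\begin{equation}\label{means}
\mu_--\mu_+=\ell+\frac{rx_1}N>0,\qquad\mu_-\ge\E(x(T)-\ell)_-\ge\alpha x_1.
\end{equation}
Let $\lambda=rs/(N-s)$. The choice of $s$ gives $\lambda\le2$ and $N-s\ge rN/(k+1)\ge40(r-1)$. So, by \eqref{avoid}, $T$ avoids $L$ with probability at least $e^{-40\lambda/39}$. Since $x(U\setminus L)=s\ell-x_1$, we have
\[
e^{40\lambda/39}\mu_+\ge\E(Z\mid T\cap L=\emptyset)=(\lambda-1)\ell-\frac{\lambda x_1}s
=(\lambda-1)(\mu_--\mu_+)-\frac{\lambda kx_1}N.
\]
The function $1+(e^{40\lambda/39}-1)/\lambda$ is increasing, and its value at $\lambda=2$ is less than $4.4$. Dividing by $\lambda$, rearranging and using \eqref{means}, we find that
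\begin{equation}\label{ratio}
4.4\,\frac{\mu_+}{\mu_-}\ge\eta-\frac k{N\alpha},\qquad\text{where }\eta=1-\frac1\lambda=\frac{ks-N}{rs}.
\end{equation}

If $s=d$, then $d\eta\ge40k-1$. Otherwise $s=\lfloor2N/(k+1)\rfloor\ge54$, so $N/s<\frac{55}{54}\cdot\frac{k+1}2$ and
\[
\eta>\frac12-\frac{k+1}{108(k-1)}>0.47.
\]
In both cases $d\eta>18.8k$. On the other hand, \eqref{assume} and \eqref{notsmall} give
\[
\frac{dk}{N\alpha}\le\frac{k^2}{N\beta}<\frac{kn}{0.15N}<6.8k.
\]
Hence $\mu_+/\mu_->12k/(4.4d)$ by \eqref{ratio}. Finally $(N-2)/(2N-2)>0.49$, so Lemma~\ref{key} and \eqref{theta} yield
\[
\beta\ge\PP(Z\ge0)>0.49\cdot\frac56\alpha\cdot\frac{12k}{4.4d}>1.1\,\frac{k\alpha}d.
\]
This contradicts \eqref{assume}.
\end{proof}

The complete hypergraph satisfies the hypothesis of Theorem~\ref{main} exactly when $n\ge41k$. So the theorem contains those of~\cite{Ty} and~\cite{Po} for every $k\ge2$, but in this special case it does not reach the range $n>10k/3$ of~\cite{Sharp}. The example with $n=10$ and $k=3$ shows that $40$ cannot be replaced by $7/3$. It may be that $\delta_{k-1}(H)>n/k+\frac73(k-1)$ always suffices, which would include the result of~\cite{Sharp}. We have not been able to prove this.

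\begin{thebibliography}{99}
\bibitem{AHS} N. Alon, H. Huang and B. Sudakov, Nonnegative $k$-sums, fractional covers, and probability of small deviations, \emph{J. Combin. Theory Ser. B} 102 (2012), 784--796.
\bibitem{De} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).
\bibitem{FC} L. Fan and Y. Chen, A proof of the Manickam-Mikl\'os-Singhi conjecture, arXiv:2611.41040.
\bibitem{HS} H. Huang and B. Sudakov, The minimum number of nonnegative edges in hypergraphs, arXiv:1309.2549.
\bibitem{IKT} E. Iarovikova, A. Kupavskii and A. Tian, Proof of the MMS conjecture, arXiv:2612.08455.
\bibitem{MM} N. Manickam and D. Mikl\'os, On the number of non-negative partial sums of a non-negative sum, in \emph{Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, 385--392.
\bibitem{MS} N. Manickam and N. M. Singhi, First distribution invariants and EKR theorems, \emph{J. Combin. Theory Ser. A} 48 (1988), 91--103.
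\bibitem{Po} A. Pokrovskiy, A linear bound on the Manickam-Mikl\'os-Singhi conjecture, arXiv:1308.2176.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in uniform hypergraphs with large minimum degree, \emph{European J. Combin.} 27 (2006), 1333--1349.
\bibitem{Ty} M. Tyomkyn, An improved bound for the Manickam-Mikl\'os-Singhi conjecture, arXiv:1011.2803.
\bibitem{WL} J. Wen and B. Lv, Counting nonnegative $k$-sums: the Manickam-Mikl\'os-Singhi conjecture and beyond, arXiv:2612.12625.
\bibitem{Sharp} The sharp uniform constant in the Manickam-Mikl\'os-Singhi problem, preprint, arXiv:2612.40513.
\end{thebibliography}

\end{document}
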